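# Valence nPDFs – Exact analysis of the flavor dependence of nuclear corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nuclear corrections to the $u$- and $d$-valence distributions cannot coincide in any region of $x$ and $Q$, however small, unless they are constant at all larger $x$. The EMC effect therefore requires the two corrections to differ. The nCTEQ15 analysis suggested such a difference on the basis of a $\chi^2$ comparison, and later fits have not established it. The proof uses no parametrization and holds for non-singlet evolution at any fixed order. We also show that a convolution is the only linear flavor-blind nuclear modification compatible with evolution, and we derive the flavor splitting it predicts for a benchmark proton.

## 1. Introduction

Collinear factorization expresses hard cross sections on protons and nuclei in terms of parton distribution functions (PDFs). In the proton, the two valence distributions are separately well determined. For nuclear PDFs (nPDFs) the data mostly fix their sum, because even lead is close to isoscalar. Older global analyses therefore gave both valence flavors the same nuclear correction at the input scale [1,2].

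The nCTEQ15 analysis [3] fitted the two corrections independently. Tying them together raised $\chi^2$ from 611 to 677, against a tolerance of 35, but the authors left a firm conclusion to future data. EPPS16 then found very similar corrections for the two flavors [4]. The current sets EPPS21, nNNPDF3.0 and nCTEQ26 [5–7] fit the flavors separately, and a recent JAM analysis reports a suggestion of isovector effects for $A\le3$ [8]. Each of these findings depends on a data selection and a functional form.

Here we show that QCD evolution decides whether the corrections can be equal over a range of scales. Section 2 gives the proof. Section 3 discusses the size of the difference and compares with the treatments used in existing nPDFs. Our results are analytic and hold at leading twist. We present no new fit, and we do not confirm the large splitting found by nCTEQ15.

## 2. Valence evolution analysis

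Let $u,d$ be the valence PDFs of the free proton and $U,D$ those of the bound proton. The nuclear corrections are
$$R_u=U/u,\qquad R_d=D/d .$$
For $Z\ne A/2$, the functions $U$ and $D$ are invertible linear combinations of the two valence PDFs of the full nucleus, so no picture of bound nucleons is assumed. The inputs at $Q_0$ may be any real measurable functions that vanish for $x>A$ and are bounded away from $x=0$. They need not be smooth or positive.

Through next-to-leading order (NLO), the order of refs. [3–7], all four distributions evolve with the same non-singlet kernel. At higher orders this remains true if $s-\bar s$ is subtracted from each. The evolution multiplies the moments $\hat f(N)=\int x^{N-1}f\,dx$ by
$$E(N,Q)=\exp\sum_{l}\tau_l\gamma_l(N),\qquad \tau_l=\int_{Q_0^2}^{Q^2}\Big(\frac{\alpha_s}{4\pi}\Big)^{l+1}\frac{d\mu^2}{\mu^2},\tag{2.1}$$
where the sum over $l\ge0$ is finite. Equivalently,
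$$f(x,Q)=\int_0^\infty G(z,Q)\,f(xe^z,Q_0)\,dz,\tag{2.2}$$
where $E$ is the Laplace transform of $G$.

An $\overline{\rm MS}$ non-singlet splitting function consists of a term $1/(1-x)_+$, a term $\delta(1-x)$ and an integrable remainder [9]. Hence
$$\gamma_l(N)=-c_l\ln N+B_l+r_l(N),\tag{2.3}$$
where $r_l$ is the Laplace transform of a function in $L^1(e^{-z}dz)$. At leading order (LO),
$$\gamma_0=C_F\,[\,3-4\gamma_E-2\psi(N)-2\psi(N+2)\,],\tag{2.4}$$
so $c_0=4C_F$ and $r_0=O(1/N)$ for ${\rm Re}\,N\ge1$.

We take $Q_0$ to be perturbative in the following sense: the fixed-order running coupling decreases to zero, and $\sum_lc_l(\alpha_s/4\pi)^{l+1}>0$ for $Q\ge Q_0$. We keep the number of flavors fixed. Heavy-quark thresholds with continuous matching, as at NLO, only modify the factor $K$ in (2.6) below.

The main result is that solutions of (2.2) obey no quadratic relations other than the algebraically trivial ones.

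**Theorem 1.** *Let $f_j,g_j$ be finitely many solutions of (2.2), and let $X$ be a set of $x$ values with an accumulation point $x_0\in(0,A)$. Suppose that for each $x\in X$,*
$$\sum_j f_j(x,Q)\,g_j(x,Q)=0$$
*on some interval of $Q$. Then the inputs satisfy*
$$\sum_j\big[f_j(x_1)g_j(x_2)+f_j(x_2)g_j(x_1)\big]=0\quad\text{for almost all }x_1,x_2>x_0.\tag{2.5}$$

**Corollary.** *Let the inputs $u,d$ be linearly independent on $(x_0,1)$. If $R_u=R_d$ on a set of the kind in Theorem 1, then $U=cu$ and $D=cd$ for all $x>x_0$ and $Q>Q_0$, with one constant $c$. More generally, a relation $k_uR_u+k_dR_d=k_0$ with constant coefficients forces each correction that appears in it to be constant for $x>x_0$.*

*Proof of the Corollary.* Restrict the four inputs to $x>x_0$ and expand them in a basis of their linear span. This identifies them with linear forms, and their symmetrized products with products of linear forms. Theorem 1 gives the polynomial identity
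$$k_u\,U d+k_d\,D u=k_0\,u d .$$
The linear forms $u$ and $d$ are coprime. If $k_u\neq0$, then $u$ divides $U$, so $U$ is a constant multiple of $u$. The same argument applies to $D$. For $k_u=-k_d$ and $k_0=0$ the two constants agree. By (2.2), proportionality for $x>x_0$ persists at all higher scales. ∎

In the proton, $d/u$ falls with $x$. In nuclei, the valence-dominated structure function ratio passes through the EMC minimum and then rises [10], so it is not constant above $x\simeq0.7$. The Corollary therefore excludes $R_u=R_d$ on every open region with $x<0.7$.

More precisely, any interval $[x_{\min},0.7]$ with $x_{\min}>0$ contains at most finitely many $x$ at which equality persists over a range of $Q$. At every other $x$ it can hold only at isolated scales $Q>Q_0$, by the analyticity shown in Step 1 below.

*Proof of Theorem 1.* The idea is to combine the assumed relations at many scales so that $G$ is replaced by a pure power of $z$. For a pure power, the claim reduces to a moment problem.

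**Step 1: large scales.** Put $\zeta=\sum_l\tau_lc_l$, which is positive for $Q>Q_0$. By (2.3), $G$ is a multiple of $z^{\zeta-1}/\Gamma(\zeta)$, convolved with the convolution exponential of an integrable function. It therefore depends analytically on the $\tau_l$ as an element of $L^1(e^{-z}dz)$. Thus $f(x,Q)$ is real analytic in $Q>Q_0$ at each $x$, and the assumed relation extends to all $Q>Q_0$.

Label the scale by $t=c_0\tau_0$, and drop the overall factor $e^{B_0\tau_0}$. For $l\ge1$, $\tau_l$ approaches a finite limit with remainder $O(\alpha_s)=O(e^{-\lambda t})$, where $\lambda=\beta_0/c_0>0$. Hence
$$E_t(N)=N^{-t}e^{t\,r(N)}K(N)\,[1+\epsilon_t(N)],\tag{2.6}$$
with $r=r_0/c_0$ and $K=\exp\sum_{l\ge1}\tau_l(\infty)\gamma_l$. For ${\rm Re}\,N\ge1$ and large $t$,
$$|r|\le C/|N|,\qquad |K|^{\pm1}\le C|N|^{C},\qquad |\epsilon_t|\le Ce^{-\lambda t}|N|.\tag{2.7}$$
Here and below, $C$ denotes constants independent of $t$. By Laplace inversion, $G_t$, extended by zero to $z<0$, has at least $t/2$ continuous derivatives on the real line when $t$ is large.

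**Step 2: exact linear relations.** Write $x_i=x_0e^{z_i}$ and $Y=\ln(A/x_0)$. Let $H(z_1,z_2)$ be the left side of (2.5). It is symmetric and bounded on $[0,Y]^2$. Suppose it does not vanish almost everywhere there, and let $\rho_*>0$ be the largest value of $z_1z_2$ on its essential support.

At $x=x_0e^{-h}$ we have
$$2\sum_jf_jg_j=\int G_t(z_1+h)\,G_t(z_2+h)\,H(z)\,d^2z .$$
The zeros of this function accumulate at $h=0$, so by Rolle's theorem its derivatives up to order $t/2$ vanish there.

For a polynomial $P(\sigma,\rho)=\sum_{j,k\le L}P_{jk}\sigma^j\rho^k$ with $L\le t/4$, define
$$\Lambda(z)=\sum_{j,k}P_{jk}\,t^{2k-j}\,\partial_h^j\big[G_{t+k}(z_1+h)G_{t+k}(z_2+h)\big]_{h=0}.$$
Then
$$\int_{[0,Y]^2}\Lambda H\,d^2z=0.\tag{2.8}$$

Set $N_i=tw_i$ in the inversion integrals, and introduce
$$I[\Phi](z)=t^{2-2t}\int\frac{dw_1dw_2}{(2\pi i)^2}\,\frac{e^{t(w_1z_1+w_2z_2)}}{(w_1w_2)^{t}}\,\Phi(w),$$
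with vertical contours in the right half-plane. Equation (2.6) gives
$$\Lambda=I\big[F_t\,\{P(\sigma,\rho_t)+\mathcal E\}\big],$$
where
$$\sigma=w_1+w_2,\qquad \rho_t=\frac{e^{r(tw_1)+r(tw_2)}}{w_1w_2},\qquad F_t=\prod_{i=1}^2e^{t\,r(tw_i)}K(tw_i),$$
$$\mathcal E=\sum_{j,k}P_{jk}\,\sigma^j\rho_t^k\Big[\prod_{i=1}^2\big(1+\epsilon_{t+k}(tw_i)\big)-1\Big].$$

Now let $S(z_1,z_2)$ be any real symmetric polynomial. Form $S_t(w)$ by replacing each power $z_i^n$ with $\Gamma(t+n)/[\Gamma(t)(tw_i)^n]$. The inverse Laplace transform of $N^{-t-n}$ is $z^{t+n-1}/\Gamma(t+n)$, so
$$I[S_t]=S(z)\,(z_1z_2)^{t-1}/\Gamma(t)^2.\tag{2.9}$$
We will choose $P$ so that $\Lambda$ approximates (2.9).

**Step 3: choice of $P$.** Put $\rho=1/(w_1w_2)$, so that $w_1,w_2$ are the roots of $w^2-\sigma w+1/\rho$. Consider the real rectangle
$$\mathcal R=[2/Y,\;4Y/\rho_*]\times[\rho_*/2,\;\rho_*].$$
For $(\sigma,\rho)\in\mathcal R$, both roots have positive real part. Their real parts therefore have a positive lower bound on a small complex neighborhood of $\mathcal R$.

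A symmetric holomorphic function of the roots is holomorphic in $(\sigma,\rho)$. This applies to $\rho_t$ and to $S_t/F_t$. On the neighborhood, (2.7) gives
$$\rho_t-\rho=O(1/t),\qquad |S_t/F_t|\le C_St^C,$$
where only $C_S$ depends on $S$.

For large $t$, the map $(\sigma,\rho)\mapsto(\sigma,\rho_t)$ is thus invertible on a smaller neighborhood. In the variables $(\sigma,\rho_t)$, the function $S_t/F_t$ is holomorphic and bounded by $C_St^C$ on a fixed neighborhood of $\mathcal R$.

Let $P$ be its Chebyshev series on $\mathcal R$, truncated at degree $L$ in each variable. The Chebyshev coefficients of a function bounded and holomorphic in a Bernstein ellipse decay geometrically [11]. Applying this in each variable gives
$$|P(\sigma,\rho_t)-S_t/F_t|\le C_St^C\vartheta^L,\qquad \sum_{j,k}|P_{jk}|\le C_St^CC^L,\tag{2.10}$$
with $\vartheta<1$. The first bound holds on a fixed, smaller complex neighborhood of $\mathcal R$. Neither this neighborhood nor $\vartheta$ depends on $S$ or $t$.

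**Step 4: error estimate.** First take $z\in[0,Y]^2$ with $\rho_*/2\le z_1z_2\le\rho_*$, so that $z_i\ge\rho_*/(2Y)$. Choose the contours $w_i=(1+i\kappa_i)/z_i$, and put $m=\prod_i(1+\kappa_i^2)^{1/2}$. Stirling's formula gives
$$\Gamma(t)^2\,|I[\Phi]|\le Ct^C(z_1z_2)^t\int m^{-t}\,|\Phi|\,d^2\kappa.\tag{2.11}$$
On these contours $|\sigma|\le Cm$ and $|\rho_t|\le C$. Therefore
$$|F_tP|+|S_t|+e^{\lambda t}|F_t\mathcal E|\le C_St^CC^Lm^{L+C}.\tag{2.12}$$

At $\kappa=0$, the point $(\sigma,\rho)$ lies in $\mathcal R$. So there is a fixed $\kappa_0>0$ such that the first bound in (2.10) applies when $|\kappa_1|,|\kappa_2|\le\kappa_0$. Outside this square we use (2.12). Since $L\le t/4$, the integral of $m^{-t+L+C}$ there is at most $C(1+\kappa_0^2)^{-t/4}$ for large $t$. The term $\mathcal E$ is bounded by (2.12) everywhere.

If instead $z_1z_2<\rho_*/2$, choose $z_i'\in[z_i,Y]$ with $z_1'z_2'=\rho_*/2$, and use the contours belonging to $z'$. Since $|e^{tw_iz_i}|\le|e^{tw_iz_i'}|$, the bounds (2.11) and (2.12) hold with $z'$ in place of $z$.

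On the whole support of $H$ in $[0,Y]^2$ we obtain
$$\Gamma(t)^2\,|\Lambda-I[S_t]|\le C_St^C\rho_*^{\,t}\Big\{\vartheta^L+C^L\big[(1+\kappa_0^2)^{-t/4}+e^{-\lambda t}+2^{-t}\big]\Big\}.$$
Take $L=\lfloor\eta t\rfloor$ with a small fixed $\eta>0$. Every term in the braces then decays exponentially. By (2.8) and (2.9),
$$\int_{[0,Y]^2}S(z)\,(z_1z_2)^{t-1}H(z)\,d^2z=O(\rho_1^{\,t}),\tag{2.13}$$
for some $\rho_1<\rho_*$ that does not depend on $S$.

**Step 5: the moment problem.** Let $\mu_S$ be the image of the signed measure $SH\,d^2z$ under $z\mapsto z_1z_2$. By (2.13), its $n$th moment is $O(\rho_1^n)$. Its Stieltjes transform therefore extends holomorphically outside the disc of radius $\rho_1$. By Stieltjes inversion, $\mu_S$ vanishes on $(\rho_1,\rho_*]$. In particular,
$$\int_{z_1z_2>\rho_1}SH\,d^2z=0 .$$
This holds for all symmetric polynomials $S$, and hence for all polynomials, because $H$ is symmetric. By the Weierstrass theorem, $H=0$ almost everywhere on $z_1z_2>\rho_1$. This contradicts the definition of $\rho_*$. ∎

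The last step follows the moment method used in support theorems for the Radon transform [12].

## 3. Comparison with other nPDFs

### Sets with a common ratio

EPS09 and DSSZ [1,2] assume a common valence correction only at the input scale. It is well known that $x$-space ratios change under evolution [13], so equality was not expected to survive for a generic input. Theorem 1 shows that no input with an EMC effect preserves it, even in a small window.

Kumano, and later Hirai, Kumano and Nagai, argued for different corrections from baryon number and charge conservation [14]. These conservation laws impose two integral conditions, which a common non-constant ratio can satisfy. They therefore do not exclude equality.

At LO the unavoidable splitting can be bounded at finite scales. Assume that the PDFs vanish for $x>1$ and that $u,d>0$ on $(0,1)$. Put
$$v=u+d,\quad V=U+D,\quad \theta=u/v,\quad R=V/v,\quad \delta=R_u-R_d .$$
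Since $G\ge0$ at LO, the expression
$$\langle\phi\rangle=\frac1{v(x,Q)}\int G(z,Q)\,(v\phi)(xe^z,Q_0)\,dz$$
is a probability average.

**Proposition 2.** *At LO,*
$$|\delta(x,Q)-\delta_*|\le\sup_{y\ge x}|\delta(y,Q_0)|,\qquad \delta_*=\frac{\langle\theta R\rangle-\langle\theta\rangle\langle R\rangle}{\langle\theta\rangle(1-\langle\theta\rangle)}.\tag{3.1}$$

*Proof.* At every scale, $U/v=\theta R+\theta(1-\theta)\delta$. By (2.2), the evolved values of $U/v$, $\theta$ and $R$ are the averages of their inputs. Hence
$$\langle\theta\rangle(1-\langle\theta\rangle)\,[\delta(x,Q)-\delta_*]=\langle\theta(1-\theta)\delta\rangle .$$
Concavity gives $\langle\theta(1-\theta)\rangle\le\langle\theta\rangle(1-\langle\theta\rangle)$, and (3.1) follows. ∎

The supremum of $|\delta|$ is therefore at least $|\delta_*|/2$ at one of the two scales. This bound involves only the proton PDFs and the isoscalar ratio $R$.

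For explicit results we use the proton baselines
$$xu\propto x^a(1-x)^b,\qquad d=k(1-x)\,u\qquad\text{at }Q_0,\tag{3.2}$$
with $a,b,k>0$. They include the Les Houches benchmark [15], which has $a=0.8$, $b=3$, $k=0.6$ and $\alpha_s(Q_0)=0.35$. If $\delta=0$ at $Q_0$, subtracting the LO evolution equations for the two ratios gives
$$\frac{\partial\delta}{\partial\ln Q^2}\Big|_{Q_0}=\frac{\alpha_sC_F}{2\pi(1-x)}\int_x^1dy\,\Big(1+\frac{x^2}{y^2}\Big)\frac{u(y)}{u(x)}\,[R(y)-R(x)].$$
For the benchmark with $|R'|\le s$, this is at most $\alpha_sC_Fs(1-x)/(20\pi)$ in magnitude. At $x=s=0.4$ that is below $0.002$. A common ratio can thus be a good numerical approximation, although it cannot be exact.

### Sets with a common convolution

De Florian and Sassot convolved both valence distributions with one weight function, and noted that its moments are scale independent [13]. We prove the converse.

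Let $\mathcal H_X=L^2((0,X),x\,dx)$. By a flavor-blind modification we mean a single bounded linear map $T:\mathcal H_1\to\mathcal H_A$, applied to both flavors at all scales.

**Theorem 3.** *If $T$ commutes with non-singlet evolution between any two scales above $Q_0$, then $\widehat{Tf}(N)=W(N)\hat f(N)$, with $W$ holomorphic for ${\rm Re}\,N>1$.*

*Proof.* The Mellin transform maps $\mathcal H_1$ onto the Hardy space $H^2$ of the half-plane ${\rm Re}\,N>1$. For real $N_0>1$, the functional $\ell(\hat f)=\widehat{Tf}(N_0)$ is bounded.

Let $\hat g$ and $\hat g\ln(1+N)$ belong to $H^2$. Differentiating the commutation relation with respect to the upper scale, at equal scales, gives an identity that is polynomial in $\alpha_s$. Its lowest coefficient is
$$\ell(\gamma_0\hat g)=\gamma_0(N_0)\,\ell(\hat g).$$

We have ${\rm Im}\,\psi(N)={\rm Im}\,N\sum_{n\ge0}|N+n|^{-2}$, and $\psi'>0$ on the positive axis. By (2.4), the function $\gamma_0(N)-\gamma_0(N_0)$ therefore has only the simple zero $N_0$ in ${\rm Re}\,N\ge1$. It grows logarithmically at infinity.

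If $\hat f(N_0)=0$, we may thus take $\hat g=\hat f/[\gamma_0-\gamma_0(N_0)]$, which gives $\ell(\hat f)=0$. It follows that $\ell(\hat f)=W(N_0)\hat f(N_0)$ for every $f$. The choice $\hat f=1/N$ shows that $W$ extends holomorphically, and the identity theorem completes the proof. ∎

Flavor blindness therefore implies
$$\hat U/\hat u=\hat D/\hat d.\tag{3.3}$$
This condition is independent of the scale and of the non-singlet factorization scheme.

Model calculations have shown that the different shapes of $u$ and $d$ produce different ratios [16,17]. For the baselines (3.2), this shape effect can be separated exactly from a violation of (3.3).

**Proposition 4.** *For the baseline (3.2), put $q=k(b+1)$ and $p=a+b+q$. For differentiable $D$, define $\omega=V-(p-x\partial_x)D/q$. Then at every scale*
$$R_u-R_d=-\frac{d}{q\,u}\,x\,\partial_xR_d+\frac{\omega}{u}.\tag{3.4}$$
*The function $\omega$ evolves as a non-singlet distribution, and it vanishes identically if and only if (3.3) holds.*

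*Proof.* Differentiating (3.2) gives $(p-x\partial_x)d=qv$. In moments this reads $(N+p)\hat d=q\hat v$, so it holds at all scales. Inserting $D=R_d\,d$ into the definition of $\omega$ gives (3.4). The remaining claims follow from $\hat\omega=\hat U-\hat D\,\hat u/\hat d$. ∎

If $\omega=0$, equality of $R_u$ and $R_d$ on an $x$ interval forces them to be constant there, even at a single scale. For these baselines, a fit with a common non-constant ratio has thus already imposed a modification that is not flavor blind.

When $\omega=0$, the isoscalar ratio fixes the splitting, since
$$D(x)=q\int_x^A\frac{dy}{y}\Big(\frac xy\Big)^pV(y).$$
Put $J(y)=(x/y)^p\,d(y)/d(x)$. For any $y_1\in(x,1)$, integration by parts gives
$$\delta(x)=\frac{v(x)}{u(x)}\Big\{-\int_x^{y_1}R'(y)J(y)\,dy+J(y_1)\,[R(y_1)-R_d(y_1)]\Big\}.\tag{3.5}$$

As an example, take the benchmark at $Q_0$, with $x=0.4$ and $y_1=0.7$. Then $v(x)/u(x)=1.36$ and $J(y_1)=(4/7)^{6.4}/16<0.00175$. On $[0.4,0.7]$,
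$$20.5<-\frac{J'}{J}=\frac{6.4}{y}+\frac4{1-y}<22.67,$$
so $0.044<\int_x^{y_1}J\,dy<0.049$.

Suppose that $U,D\ge0$ and $R\le1$ at $y_1$, so that $-1/0.18\le R-R_d\le1$ there. Suppose also that $0\le s_-\le-R'\le s_+$ on $[0.4,0.7]$. Equation (3.5) then gives
$$0.059\,s_--0.014\;\le\;(R_u-R_d)\big|_{x=0.4}\;\le\;0.067\,s_++0.003 .$$
No further information about the Fermi-motion region is needed. A constant slope of $0.4$, typical of heavy nuclei [10], gives $0.009<R_u-R_d<0.030$.

### Sets with independent flavors

Theorem 1 supports the flavor freedom adopted in refs. [3–7]. It also shows that finding $R_u\ne R_d$ does not by itself demonstrate flavor-dependent nuclear dynamics. The appropriate null hypothesis is (3.3).

In the example above, this hypothesis gives a positive splitting at the percent level. nCTEQ15 reported a marked splitting of the opposite sign at large $x$ [3]. For baselines like the benchmark, that pattern is not the flavor-blind one. It would have to come from $\omega\neq0$ or from the treatment of the data, as suggested in ref. [4].

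## 4. Summary

We have proved that solutions of a common non-singlet evolution equation satisfy no non-trivial quadratic relation in any kinematic window. As a consequence, the $u$- and $d$-valence nuclear corrections cannot be equal, or affinely related, on any window unless they are constant at all larger $x$. The result holds for arbitrary inputs. It applies to the valence distributions through NLO, and to their non-singlet parts at every fixed order.

The theorem does not fix the size of the splitting, and the part forced by evolution can be small. A linear flavor-blind modification must be a convolution, which gives a splitting of roughly one to three percent at $x=0.4$ in our benchmark example. Whether nuclei have additional flavor dependence remains a question for data. Global analyses can address it by comparing a free fit with one constrained by (3.3).

## References

[1] K. J. Eskola, H. Paukkunen and C. A. Salgado, JHEP **0904** (2009) 065, arXiv:0902.4154.

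[2] D. de Florian, R. Sassot, P. Zurita and M. Stratmann, Phys. Rev. **D85** (2012) 074028, arXiv:1112.6324.

[3] A. Kusina *et al.*, arXiv:1509.01801; K. Kovařík *et al.*, arXiv:1509.00792.

[4] K. J. Eskola, P. Paakkinen, H. Paukkunen and C. A. Salgado, arXiv:1612.05741; see also *EPPS16 – Bringing nuclear PDFs to the LHC era*, arXiv:1802.00713.

[5] K. J. Eskola, P. Paakkinen, H. Paukkunen and C. A. Salgado, arXiv:2112.12462.

[6] R. Abdul Khalek *et al.*, arXiv:2201.12363.

[7] nCTEQ Collaboration, K. Greve *et al.*, arXiv:2610.13633.

[8] C. Cocuzza, T. J. Hague, W. Melnitchouk, N. Sato and A. W. Thomas, arXiv:2602.16589.

[9] G. Curci, W. Furmanski and R. Petronzio, Nucl. Phys. **B175** (1980) 27; G. P. Korchemsky, Mod. Phys. Lett. **A4** (1989) 1257.

[10] J. Gomez *et al.*, Phys. Rev. **D49** (1994) 4348.

[11] L. N. Trefethen, *Approximation Theory and Approximation Practice*, SIAM (2013), ch. 8.

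[12] R. S. Strichartz, Amer. Math. Monthly **89** (1982) 377.

[13] D. de Florian and R. Sassot, arXiv:hep-ph/0311227.

[14] S. Kumano, arXiv:hep-ph/0209200; M. Hirai, S. Kumano and T.-H. Nagai, arXiv:hep-ph/0412284.

[15] W. Giele *et al.*, arXiv:hep-ph/0204316.

[16] S. A. Kulagin and R. Petti, arXiv:hep-ph/0412425.

[17] R. Wang *et al.*, arXiv:1806.09148.
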